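\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Logarithmic comparison theorem for quiver discriminants}
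\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the logarithmic comparison theorem for every linear free divisor that arises as the discriminant of a quiver. This was known for tame quivers. The proof also gives a product formula for the Bernstein--Sato polynomial of every semi-invariant attached to a real Schur root.
\end{abstract}

\maketitle

\section{Introduction}

Linear free divisors were introduced by Buchweitz and Mond \cite{BM}, whose main examples are discriminants in spaces of quiver representations. We begin with the construction of these examples.

\medbreak

The ground field is $\CC$, and $0\in\NN$. Let $Q$ be a finite quiver without loops, with vertex set $I$. We write $\alpha_i$ for the standard basis of $\ZZ^I$ and $\lambda\cdot\beta$ for the dot product, and we put
$$\langle \beta,\gamma\rangle=\sum_{i}\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j,\qquad
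(\beta,\gamma)=\langle \beta,\gamma\rangle+\langle \gamma,\beta\rangle .$$
The simple reflections are $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$. For $d\in\NN^I$ the group $G=\prod_i GL_{d_i}$ acts on
$$V=\Rep(Q,d)=\bigoplus_{i\to j}\Hom(\CC^{d_i},\CC^{d_j}).$$
Let $\cD=\cD(V)$ be the algebra of polynomial differential operators on $V$. An element $X$ of the Lie algebra $\mf g$ of $G$ defines a vector field by $(X_V\phi)(v)=\frac{d}{dt}\phi(e^{tX}v)|_{t=0}$. These vector fields form a Lie algebra $\mf g_V\subset\cD$.

\medbreak

One calls $d$ a real Schur root if some representation $R\in V$ has $\End R=\CC$ and $\Ext^1(R,R)=0$. The orbit $U$ of $R$ is then open and isomorphic to $G/\CC^*$. Thus $\dim\mf g_V=\dim V$, and the determinant $h$ of a basis of $\mf g_V$ vanishes exactly on $D=V\setminus U$. If $h$ is reduced, then by Saito's criterion \cite{Sa} this basis is also a basis of the sheaf of vector fields tangent to $D$. In this case $D$ is called a quiver linear free divisor.

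\medbreak

A divisor $D$ satisfies the logarithmic comparison theorem if the inclusion
$$\Omega^\bullet(\log D)\to\Omega^\bullet(*D)$$
of logarithmic forms into meromorphic forms is a quasi-isomorphism of complexes of analytic sheaves. This holds for locally quasihomogeneous free divisors \cite{CNM}, and more generally for locally weakly quasihomogeneous ones \cite[Theorem 3.14]{CMN}. Granger, Mond, Nieto-Reyes and Schulze \cite{GMNS} conjectured it for all linear free divisors. When $\mf g_V$ is reductive, they proved the corresponding statement for global sections. Recently del Valle Rodr\'iguez \cite{dV} found a counterexample to their conjecture, but it is not reductive and does not come from a quiver.

For quivers, the best result known to us is due to Granger, Mond and Schulze \cite{GMS}. They proved that all quiver linear free divisors are strongly Euler homogeneous, and that those coming from tame quivers satisfy the logarithmic comparison theorem. We settle the problem for all quivers.

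\begin{theorem}\label{main}
Let $d$ be a real Schur root of an arbitrary quiver $Q$. Then $H^*(\mf g_V,\cN)=0$ for every $\cD$-module $\cN$ on which $h$ acts locally nilpotently. In particular, every quiver linear free divisor satisfies the logarithmic comparison theorem.
\end{theorem}

Along the way we compute some Bernstein--Sato polynomials. By Kac's theorem \cite{K}, $d$ is a positive real root. So there are vertices $i_1,\dots,i_T$ such that the vectors $d^0=d$ and $d^t=s_{i_t}d^{t-1}$ lie in $\NN^I$, the last one $d^T$ is a simple root, and the numbers $m_t=(d^{t-1},\alpha_{i_t})$ are positive. Fix such a sequence and put
$$\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t},\qquad
e_t=-\min\{\langle d,\beta_t\rangle,\langle\beta_t,d\rangle\}.$$
Note that $m_t=(d,\beta_t)$. For $k\geq 0$ and $m\geq 1$ let
$$\pi_{k,m}(x)=\prod_{l=1}^{m}\prod_{j=0}^{k-1}(x+l+j).$$

\begin{theorem}\label{bfun}
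Let $d$ be a real Schur root. Then $e_t\geq 0$ for all $t$. If $0\neq f\in\CC[V]$ satisfies $f(gv)=\prod_i\det(g_i)^{\nu_i}f(v)$, then the Bernstein--Sato polynomial of $f$ is, up to a scalar,
$$\prod_{t=1}^T\pi_{k_t,m_t}(k_ts+e_t),\qquad k_t=|\nu\cdot\beta_t|.$$
\end{theorem}

Such polynomials were computed by Sugiyama \cite{Su} in type $A$, and by L\H{o}rincz \cite{L} for all prehomogeneous dimension vectors of Dynkin and extended Dynkin quivers. The recursion in \cite{L} uses reflections at sinks and sources, whereas ours uses reflections at arbitrary vertices.

\medbreak

Our starting point is an argument in Tikaradze's computation of the center of infinitesimal Cherednik algebras \cite[Proposition 3.1]{T}, attributed there to Etingof. It finds the outer derivations of the enveloping algebra of $\mf{gl}_n\ltimes\CC^n$ by comparing Lie algebra cohomology with the de Rham cohomology of the open coadjoint orbit. The comparison holds because a torus in the stabilizer of a boundary point acts with nonzero weights on polar parts. That coadjoint representation is a slice of $\Rep(Q,d)$ for the Kronecker quiver and $d=(n,n+1)$, and Theorem \ref{main} is a comparison of the same kind in all degrees.

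For a wild quiver, a suitable torus is not known to exist at every boundary point. We therefore apply the argument to one vertex at a time, where the boundary consists of matrices of lower rank. This is done in Section 2. In Section 3 we pass from vertex to vertex by Fourier transforms. These introduce twists, and the positivity of $b$-functions shows that the twists always lie in the range where the torus argument works. Section 4 contains the cohomological consequences.

Combining Fourier transforms with reflections goes back to Kac \cite{K}. See \cite{CH} for the classical moment map, and \cite{BL} for quantized quiver varieties, where the unstable locus is removed. Related weight estimates on unstable strata appear in \cite{MN}.

\section{Invariant operators on matrices}

In this section $V$ is a representation of any connected reductive group $G$. For $X\in\mf g$ and a character $\lambda$ of $\mf g$, put
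$$\widehat X=X_V+\tfrac12\tr_VX,\qquad J_\lambda=\sum_{X\in\mf g}\cD\,(\widehat X-\lambda(X)).$$
A function $\phi$ has weight $\lambda$ if $X_V\phi=\lambda(X)\phi$ for all $X$. An operator $u$ has weight $\lambda$ if $[X_V,u]=\lambda(X)u$ for all $X$. Such operators form a space $\cD_\lambda$, and $\cD_0=\cD^G$.

The Fourier transform $\cD(V)\to\cD(V^*)$, given by $x_j\mapsto\partial/\partial y_j$ and $\partial/\partial x_j\mapsto -y_j$, takes $X_V$ to $X_{V^*}-\tr_VX$. Hence it preserves the operators $\widehat X$. It follows that the algebra $\cD$, together with its subspaces $J_\lambda$ and $\cD_\lambda$, does not change when a direct summand of $V$ is replaced by its dual.

Choose coordinates $x_j$ in which a maximal compact subgroup of $G$ acts by unitary matrices. Let $\dagger$ be the antilinear anti-involution of $\cD$ which exchanges $x_j$ and $\partial/\partial x_j$. It is the adjoint for the positive definite Hermitian form $(\phi\,|\,\psi)=(\psi^\dagger\phi)(0)$ on $\CC[V]$. For a character $\nu$ of $G$ it exchanges $\cD_\nu$ and $\cD_{-\nu}$.

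\medbreak

The next lemma is our version of the torus argument of \cite{T}. As there, the torus is $\mathrm{diag}(1,\dots,1,t)$.

\begin{lemma}\label{torus}
Let $1\leq a\leq N$, and let $GL_a$ act by left multiplication on the space $M$ of $a\times N$ matrices. Suppose that $u\in\cD(M)^{GL_a}$ annihilates $\CC[M]^{SL_a}$. Then for every real $c\geq a-N$ we have
$$u\in\sum_{X\in\mf{gl}_a}\cD(M)(X_M-c\tr X).$$
\end{lemma}

\begin{proof}
Let $\cN$ be the quotient of $\cD(M)$ by this left ideal, and let $\bar u\in\cN$ be the class of $u$. Since $u$ is invariant, $X_M\bar u=c\tr(X)\bar u$ for all $X$.

Let $\Delta$ be a maximal minor. The open set $\Delta\neq0$ is a product $SL_a\times Y$, where $Y$ is smooth and $\CC[Y]=\CC[M]^{SL_a}[\Delta^{-1}]$. On this set, modulo the left ideal generated by $\mf{sl}_a$, the operator $u$ is congruent to an element of $\CC[SL_a]\otimes\cD(Y)$. This element kills $\CC[M]^{SL_a}$, hence also its localization $\CC[Y]$, so it is zero. Thus the support of $\bar u$ contains no matrix of rank $a$.

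Suppose that $\bar u\neq0$, and let $r<a$ be the largest rank occurring in its support. After permuting rows and columns, we may assume that the upper left $r\times r$ block $A$ is invertible at some point of the support. We work in $\cN[(\det A)^{-1}]$, where $\bar u$ is still nonzero. Put
$$(\gamma_1,\dots,\gamma_r)=(x_{a1},\dots,x_{ar})A^{-1},\qquad z_j=x_{aj}-\sum_{l\leq r}\gamma_lx_{lj}.$$
Then $z_j=0$ for $j\leq r$, and $z_{r+1},\dots,z_N$ vanish on the support of $\bar u$. Writing $\mathsf E_{al}$ for matrix units, consider the vector field
$$\xi=(\mathsf E_{aa})_M-\sum_{l\leq r}\gamma_l(\mathsf E_{al})_M=\sum_{j>r}z_j\frac{\partial}{\partial x_{aj}}.$$
We have $\xi\bar u=c\bar u$. Also $\partial z_{j'}/\partial x_{aj}=\delta_{jj'}$ for $j,j'>r$.

Let $z$ be a monomial in $z_{r+1},\dots,z_N$ of the largest degree $k$ for which $z\bar u\neq0$. Then $\xi(z\bar u)=(c+k)z\bar u$. On the other hand, all $z_j$ kill $z\bar u$, and
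$$\xi=\sum_{j>r}\frac{\partial}{\partial x_{aj}}\circ z_j-(N-r).$$
So $c+k=r-N$, which contradicts $c\geq a-N$.
\end{proof}

We apply this to the castling transform of Sato and Kimura \cite{SK}. Let $E$ and $W$ be representations of a connected reductive group $H$ with Lie algebra $\mf h$. Write $\dim E=N=a+a'$, where $a>a'\geq0$, and put $m=a-a'$. Let
$$M=\Hom(E,\CC^a),\qquad M'=\Hom(\CC^{a'},E).$$
Then $G=GL_a\times H$ acts on $V=M\oplus W$, and $G'=GL_{a'}\times H$ acts on $V'=M'\oplus W$. Objects attached to $V'$ will carry a prime. A character $\lambda=\lambda_0\tr+\lambda_H$ of $\mf g$ determines the character
$$\lambda'=-\lambda_0\tr+(\lambda_H+\lambda_0\tr_E)$$
of $\mf g'$.

For $c\in\NN$, let $R_c\subset\CC[M]$ and $R'_c\subset\CC[M']$ be spanned by the products of $c$ maximal minors. If $a'=0$, then $R'_c=\CC$. The graded algebras $\bigoplus R_c$ and $\bigoplus R'_c$ are the homogeneous coordinate ring of the same Grassmannian. We identify them $SL(E)$-equivariantly by matching complementary minors, up to sign. Each $R_c$ is irreducible under $SL(E)$.

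The space $F_c=R_c\otimes\CC[W]$ consists of all functions on $V$ of weight $c\tr$ for $GL_a$. It also consists of all functions on $V'$ of weight $-c\tr$ for $GL_{a'}$. With $\ell=c+N/2$, the following identities hold on $F_c$:
\begin{equation}\label{moment}
\widehat X=\ell\tr X,\qquad \widehat X'=-\ell\tr X,\qquad \widehat Y'=\widehat Y+\ell\tr_EY.
\end{equation}
Here $X$ lies in $\mf{gl}_a$ and $\mf{gl}_{a'}$ respectively, and $Y$ lies in $\mf{gl}(E)$ or in $\mf h$. For the last identity it suffices to check $Y=\Id_E$, for which $\widehat Y=-a\ell$ and $\widehat Y'=a'\ell$.

From now on $\ell$ is a central variable. Let $k\geq0$. If the coefficients of $v\in\cD[\ell]$ have weight $k\tr$ for $GL_a$, we obtain a sequence of maps
$$[v]=\bigl(v(c+N/2):F_c\to F_{c+k}\bigr)_{c\in\NN}.$$
If the coefficients of $u\in\cD[\ell]$ have weight $-k\tr$, we obtain a sequence
$$[u]=\bigl(u(c+N/2):F_{c+k}\to F_{c}\bigr)_{c\in\NN}.$$
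Let $\cE_k$ and $\cE_{-k}$ be the spaces of these sequences. Define $\cE'_{\pm k}$ in the same way, using operators on $V'$ of weight $\mp k\tr$ for $GL_{a'}$.

The following is an operator form of the known behavior of $b$-functions under castling; see \cite{Ki}, \cite{L}.

\begin{lemma}\label{castling}
Let $k\geq0$ and $\pi=\pi_{k,m}(\ell-m/2)$. Then $\cE_k=\cE'_k$ and $\cE_{-k}=\pi\,\cE'_{-k}$. If $\nu$ is a character of $G$ with $\nu_0=k$, the same equalities hold for the subspaces coming from $\cD_{\pm\nu}[\ell]$ and $\cD'_{\pm\nu'}[\ell]$.
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\cD(M)$ be the algebra generated by the $\widehat Y$ with $Y\in\mf{gl}(E)$. By the first fundamental theorem \cite{W}, the $SL_a$-invariants of several vectors and covectors are generated by their pairings and by the maximal minors of each of the two families. The product of a minor of the first kind and a minor of the second kind is a polynomial in the pairings. Applying this to symbols, we see that the operators on $M$ of weights $k\tr$ and $-k\tr$ form the spaces $R_k\mathcal B$ and $\mathcal BR_k^\dagger$. The corresponding statement holds for $M'$. By \eqref{moment}, $\mathcal B[\ell]$ and $\mathcal B'[\ell]$ give the same sequences. Hence $\cE_k=\cE'_k$.

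Since $R_c$ is irreducible, the Hermitian form it inherits from $\CC[M]$ is a multiple $\rho_c$ of the one it inherits from $\CC[M']$. Cayley's identity says that an $a\times a$ minor satisfies $\Delta^\dagger(\Delta^{j+1})=(j+1)\cdots(j+a)\Delta^j$. Comparing the two norms of $\Delta^c$, we get
$$\rho_c=\prod_{j=0}^{c-1}\prod_{l=a'+1}^{a}(j+l).$$
For $\phi\in R_k$, the map $\phi^\dagger:R_{c+k}\to R_c$ is adjoint to multiplication by $\phi$. So this map, computed on $M$, is $\rho_{c+k}/\rho_c=\pi_{k,m}(c+a')$ times the same map computed on $M'$. As $c+a'=\ell-m/2$, we obtain $\cE_{-k}=\pi\,\cE'_{-k}$.

Finally, $\mf h$ acts on $\cE_{\pm k}$ by commutators with the $\widehat Y$. By complete reducibility, every weight vector for this action lifts to an element of $\cD[\ell]$ of the same weight. The same is true on $V'$. By \eqref{moment}, the commutator with $\widehat Y'$ differs from the commutator with $\widehat Y$ by the scalar $\pm k\tr_EY$. This proves the last assertion.
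\end{proof}

\begin{prop}\label{reflection}
Let $\lambda_0$ be real, with $\lambda_0\geq m/2$. Suppose that $w\in\cD^G[\ell]$ and $w'\in(\cD')^{G'}[\ell]$ satisfy $[w]=[w']$. Then $w(\lambda_0)\in J_\lambda$ if and only if $w'(\lambda_0)\in J'_{\lambda'}$.
\end{prop}

\begin{proof}
Let $Y$ run over a basis of $\mf h$, and consider the left ideal
$$\mathcal I=(\ell-\lambda_0)\cE_0+\sum_Y\cE_0\,[\widehat Y-\lambda(Y)]$$
of $\cE_0=\cE'_0$. By \eqref{moment}, it does not change if $\widehat Y-\lambda(Y)$ is replaced by $\widehat Y'-\lambda'(Y)$. We will show that each of the two conditions is equivalent to $[w]\in\mathcal I$.

Let $L=\frac1a\widehat{\Id}$, where $\Id\in\mf{gl}_a$. Then $[L]=\ell$ and $L-\lambda_0\in J_\lambda$. If $w(\lambda_0)\in J_\lambda$, then averaging over $GL_a$ gives
$$w(\lambda_0)=w_1+p\,(L-\lambda_0)+\sum_Yq_Y(\widehat Y-\lambda(Y)),$$
where $p$ and the $q_Y$ are $GL_a$-invariant and $w_1$ lies in the left ideal generated by $\mf{sl}_a$. The operator $w_1$ kills every $F_c$, and $w-w(\lambda_0)$ is divisible by $\ell-\lambda_0$. So $[w]\in\mathcal I$.

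Conversely, let $[w]\in\mathcal I$. Then there are $p,q_Y\in\cD^{GL_a}[\ell]$ such that
$$z=w-(\ell-\lambda_0)p-\sum_Yq_Y(\widehat Y-\lambda(Y))$$
satisfies $[z]=0$. Write $z=\sum z_j\ell^j$ and put $\tilde z=\sum z_jL^j$. Then $w(\lambda_0)\equiv z(\lambda_0)\equiv\tilde z$ modulo $J_\lambda$, and $\tilde z$ kills $\CC[M]^{SL_a}\otimes\CC[W]$. Expand $\tilde z\in\cD(M)^{GL_a}\otimes\cD(W)$ in a basis of $\cD(W)$. Each coefficient kills $\CC[M]^{SL_a}$. Lemma \ref{torus}, applied with $c=\lambda_0-N/2\geq a-N$, now gives $\tilde z\in J_\lambda$.

For $V'$ with $a'>0$ the proof is the same, with $L=-\frac1{a'}\widehat{\Id}{}'$. Here Lemma \ref{torus} is applied to the transposed matrices with the same $c$, which is allowed because $c\geq a-N>a'-N$. If $a'=0$, the terms involving $w_1$ and $L$ are absent. In that case $[z]=0$ implies $z=0$, since $F_c=\CC[W]$ for all $c$.
\end{proof}

\section{Invariant operators on $\Rep(Q,d)$}

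We return to quivers, and regard $\lambda\in\CC^I$ as the character $\sum_i\lambda_i\tr X_i$. The character $\tr_V$ is given by the vector $\chi$ with
$$\chi\cdot\beta=\langle\beta,d\rangle-\langle d,\beta\rangle .$$
Thus $J_{\chi/2}=\cD\mf g_V$. For Theorem \ref{main} we will need to know that every invariant operator is a scalar modulo this left ideal. We first prove this for $J_\lambda$ with $\lambda$ in a certain polyhedron, and then show that $\chi/2$ lies in it.

Let $d$ be any positive real root, with a sequence $i_1,\dots,i_T$ as in the introduction. Choose signs $\sigma_t=\pm1$ and put
$$C=\{\lambda\in\RR^I:\ \lambda\cdot d=0,\ \ \sigma_t\,\lambda\cdot\beta_t\geq m_t/2\ \text{ for all }t\}.$$
Let $P$ be the ring of complex polynomial functions on $C$.

\begin{prop}\label{key}
\begin{enumerate}
\item For $\lambda\in C$ and $w\in\cD^G$, there is a unique scalar $\tau_\lambda(w)$ such that $w-\tau_\lambda(w)\in J_\lambda$.
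\item Let $\nu\in\ZZ^I$ satisfy $\nu\cdot d=0$ and $k_t:=\sigma_t\,\nu\cdot\beta_t\geq0$ for all $t$. Then the functions $\lambda\mapsto\tau_\lambda(uv)$, with $u\in\cD_{-\nu}$ and $v\in\cD_\nu$, belong to $P$. They generate the same ideal as
$$B_\nu(\lambda)=\prod_{t=1}^T\pi_{k_t,m_t}(\sigma_t\,\lambda\cdot\beta_t-m_t/2).$$
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $T$. If $T=0$, then $V=0$, and both $\lambda$ and $\nu$ vanish on $\mf g$. So $J_\lambda=0$ and $\cD_{\pm\nu}=\cD=\CC$, and the assertions hold.

Let $T>0$ and $i=i_1$. Transposition of matrices replaces $Q$ by the opposite quiver and changes the signs of $\lambda$, $\nu$ and all $\sigma_t$. It does not affect the assertions, so we may assume $\sigma_1=1$. By Fourier transform, the assertions do not depend on the orientation of $Q$. So we may also assume that $i$ is a sink.

We are now in the setting of Section 2, with
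$$H=\prod_{j\neq i}GL_{d_j},\qquad E=\bigoplus_{j\to i}\CC^{d_j},\qquad a=d_i,\qquad m=m_1.$$
The space $V'$ is $\Rep(Q',s_id)$, where $Q'$ is obtained by reversing the arrows at $i$. We have $\lambda_0=\lambda_i$, and $\lambda'$ is given by $\lambda'\cdot s_i\beta=\lambda\cdot\beta$. The roots attached to $s_id$ and the sequence $i_2,\dots,i_T$ are the $s_i\beta_t$ with $t\geq2$. Hence for $\lambda\in C$ the induction hypothesis applies to $\lambda'$ and $\nu'$. Moreover $\lambda_i\geq m_1/2$ and $\nu_i=k_1\geq0$.

Let $w\in\cD^G[\ell]$. By Lemma \ref{castling} there is an invariant $w'$ with $[w']=[w]$. Apply Proposition \ref{reflection} to $w-\gamma$ and $w'-\gamma$ for $\gamma\in\CC$. This proves (1), together with the formula
$$\tau_\lambda(w(\lambda_i))=\tau_{\lambda'}(w'(\lambda_i)).$$

By Lemma \ref{castling} again, every pair $u\in\cD_{-\nu}[\ell]$, $v\in\cD_\nu[\ell]$ can be matched with a pair $u'\in\cD'_{-\nu'}[\ell]$, $v'\in\cD'_{\nu'}[\ell]$ so that $[u]=\pi[u']$ and $[v]=[v']$. Conversely, every pair $u',v'$ arises in this way. Then $[uv]=[\pi u'v']$, so
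$$\tau_\lambda\bigl(u(\lambda_i)v(\lambda_i)\bigr)=\pi_{k_1,m_1}(\lambda_i-m_1/2)\,\tau_{\lambda'}\bigl(u'(\lambda_i)v'(\lambda_i)\bigr).$$
Allowing the operators to depend polynomially on $\lambda_i$ does not change the $P$-module spanned by these functions. So (2) follows from the induction hypothesis.
\end{proof}

From now on $d$ is a real Schur root. Let $\Sigma$ be the monoid of those $\nu\in\ZZ^I$ which are weights of nonzero polynomials on $V$. Since $U$ is dense, each weight space of $\CC[V]$ is at most one-dimensional. The discriminant $h$ has weight $\chi$.

Every $\nu\in\ZZ^I$ with $\nu\cdot d=0$ is a character of $G/\CC^*\cong U$. It is therefore the weight of a nonzero element of $\CC[V][h^{-1}]$, and $\nu+n\chi\in\Sigma$ for large $n$. Thus $\Sigma$ spans the hyperplane $d^\perp$, and being a monoid it is Zariski dense there. No $\beta_t$ is proportional to $d$, since otherwise $d^t=-d^{t-1}$. Hence there exist $\nu\in\Sigma$ with $\nu\cdot\beta_t\neq0$ for all $t$. We call such weights regular.

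Let $f\neq0$ have weight $\nu$. For any $w\in\cD$, the value of $w(f^n)/f^n$ at a fixed point of $U$ is a polynomial in $n$. So there is a polynomial $b_f$ with $f^\dagger(f^{s+1})=b_f(s)f^s$, and
\begin{equation}\label{positive}
b_f(n)=\frac{(f^{n+1}\,|\,f^{n+1})}{(f^n\,|\,f^n)}>0\qquad\text{for all }n\in\NN.
\end{equation}
Put $\lambda(s)=\chi/2+s\nu$. The left ideal $J_{\lambda(n)}$ kills $f^n$. So whenever $\lambda(n)\in C$ we have
\begin{equation}\label{eigen}
w(f^n)=\tau_{\lambda(n)}(w)f^n\qquad\text{for all }w\in\cD^G.
\end{equation}

\begin{lemma}\label{signs}
We have $e_t\geq0$ and $|\chi\cdot\beta_t|=m_t+2e_t$ for all $t$. If $\sigma_t$ is the sign of $\chi\cdot\beta_t$, then $\chi/2\in C$, and $\sigma_t\,\nu\cdot\beta_t\geq0$ for all $\nu\in\Sigma$.
\end{lemma}

\begin{proof}
Let $f$ have regular weight $\nu$, and for the moment let $\sigma_t$ be the sign of $\nu\cdot\beta_t$. Then $k_t>0$ for all $t$, and $\lambda(n)\in C$ for large $n$. By \eqref{eigen} and Proposition \ref{key}(2), applied to $u=f^\dagger$ and $v=f$, the polynomial $b_f(s)$ is divisible by
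$$B_\nu(\lambda(s))=\prod_t\pi_{k_t,m_t}(k_ts+\tilde e_t),\qquad \tilde e_t=\tfrac12(\sigma_t\,\chi\cdot\beta_t-m_t).$$
Here $\tilde e_t$ equals $-\langle d,\beta_t\rangle$ if $\sigma_t=1$, and $-\langle\beta_t,d\rangle$ if $\sigma_t=-1$. In particular it is an integer.

By \eqref{positive}, the factor $k_tn+j+\tilde e_t+1$ is nonzero for all $n\in\NN$ and $0\leq j<k_t$. The numbers $k_tn+j$ exhaust $\NN$, so $\tilde e_t\geq0$. Therefore $\sigma_t\,\chi\cdot\beta_t\geq m_t>0$. It follows that $\sigma_t$ is the sign of $\chi\cdot\beta_t$, that $\tilde e_t=e_t$, and that $\chi/2\in C$.

This also proves the last assertion for regular weights. If $\mu\in\Sigma$ is arbitrary, then $n\mu+\nu$ is regular for large $n$, and we let $n$ tend to infinity.
\end{proof}

Taking $\lambda=\chi/2$ in Proposition \ref{key}(1), we obtain
\begin{equation}\label{scalar}
\cD^G=\CC\oplus(\cD\mf g_V)^G .
\end{equation}

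\begin{proof}[Proof of Theorem \ref{bfun}]
Choose the signs as in Lemma \ref{signs}. Then $\lambda(n)\in C$ for all $n\in\NN$, and $B_\nu(\lambda(s))$ is the product in the theorem. As above, it divides $b_f(s)$.

Let $u\in\cD_{-\nu}$ and $v\in\cD_\nu$. There are polynomials $p,q$ such that $v(f^n)=p(n)f^{n+1}$ and $u^\dagger(f^n)=q(n)f^{n+1}$. By \eqref{positive} and \eqref{eigen},
$$\tau_{\lambda(n)}(uv)=\frac{(v(f^n)\,|\,u^\dagger(f^n))}{(f^n\,|\,f^n)}=p(n)\overline{q(n)}\,b_f(n).$$
So $b_f(s)$ divides $B_\nu(\lambda(s))$ by Proposition \ref{key}(2), and the two are proportional.

It is known that $b_f$ is proportional to the Bernstein--Sato polynomial \cite{Gy}, and the last formula shows this directly. Indeed, suppose that $u(s)f^{s+1}=b(s)f^s$ with $u(s)\in\cD[s]$. We may replace $u(s)$ by its component in $\cD_{-\nu}[s]$. Then $b(n)=\tau_{\lambda(n)}(u(n)f)$, so $b_f$ divides $b$.
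\end{proof}

For example, let $n\geq2$, let $Q$ have arrows $j\to0$ for $j=1,\dots,n+1$, and let $d=(n;1,\dots,1)$. Then $h$ is the product of the maximal minors of an $n\times(n+1)$ matrix. The root $\beta_1=\alpha_0$ has $m_1=n-1$ and $e_1=1$. The remaining roots are the $\alpha_0+\alpha_j$, with $m_t=1$ and $e_t=0$. So up to a scalar
$$b_h(s)=(s+1)^{n+1}\prod_{l=2}^{n}\prod_{j=0}^{n}\bigl((n+1)s+l+j\bigr).$$

For the discriminant of any real Schur root we have $k_t=m_t+2e_t$. Thus the roots of each factor $\pi_{k_t,m_t}(k_ts+e_t)$ are symmetric about $-1$, in agreement with \cite{GS}. Each factor vanishes at $-1$ to order $m_t$, so $-1$ is a root of $b_h$ of multiplicity $\sum_tm_t=\sum_id_i-1$.

\section{Logarithmic forms}

It remains to pass from \eqref{scalar} to cohomology in all degrees. An invariant operator commutes with $\mf g_V$, so it acts on the Chevalley--Eilenberg complex $C^\bullet(\mf g_V,\cN)$ of any $\cD$-module $\cN$.

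\begin{lemma}\label{homotopy}
Every $w\in(\cD\mf g_V)^G$ acts by zero on $H^*(\mf g_V,\cN)$.
\end{lemma}

\begin{proof}
Let $\xi_j$ be a basis of $\mf g_V$, with dual basis $\theta^j$. Since $G$ is reductive, we can write $w=\sum_jq_j\xi_j$ with $\sum_jq_j\otimes\xi_j\in\cD\otimes\mf g_V$ invariant. Let $\delta$ be the differential and let $\iota$ denote contraction. Then
$$\delta q_j-q_j\delta=\sum_l\theta^l\wedge[\xi_l,q_j],\qquad
\delta\,\iota(\xi_j)+\iota(\xi_j)\,\delta=\xi_j+\sum_l\theta^l\wedge\iota([\xi_l,\xi_j]).$$
Hence the operator $K=\sum_jq_j\,\iota(\xi_j)$ satisfies
$$\delta K+K\delta=w+\sum_l\theta^l\wedge\sum_j\Bigl([\xi_l,q_j]\,\iota(\xi_j)+q_j\,\iota([\xi_l,\xi_j])\Bigr).$$
The inner sum vanishes by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in C^\bullet(\mf g_V,\cN)$ be a cocycle, and choose $n$ with $h^nz=0$. The invariant operator $w=(h^\dagger)^nh^n$ kills $z$. By \eqref{scalar}, $w-\gamma\in(\cD\mf g_V)^G$ for some scalar $\gamma$. Applying $w$ to the function $1$, we find $\gamma=(h^n\,|\,h^n)>0$. By Lemma \ref{homotopy}, $\gamma z$ is a coboundary. Thus $H^*(\mf g_V,\cN)=0$.

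Now suppose that $h$ is reduced, and let $\cO_x$ be the ring of holomorphic germs at a point $x\in V$. For a free divisor, $\Omega^1(\log D)$ is dual to the sheaf of vector fields tangent to $D$, and $\Omega^p(\log D)$ is its $p$-th exterior power \cite{Sa}. Therefore
$$\Omega^\bullet(\log D)_x=C^\bullet(\mf g_V,\cO_x),\qquad
\Omega^\bullet(*D)_x=C^\bullet(\mf g_V,\cO_x[h^{-1}]).$$
The quotient is $C^\bullet(\mf g_V,\cO_x[h^{-1}]/\cO_x)$, which is acyclic by the first part.
\end{proof}

The following consequences do not require $h$ to be reduced. For free divisors, the link between the first one and the comparison theorem is due to Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}.

\begin{cor}
Let $d$ be a real Schur root.
\begin{enumerate}
\item The $\cD$-module $\CC[V][h^{-1}]$ is generated by $h^{-1}$. The annihilator of $h^{-1}$ is generated by the first order operators $X_V+\chi(X)$, $X\in\mf g$.
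\item A distribution on the real points of $V$ which is killed by $\mf g_V$ and supported on $D$ is zero.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\cN=\cD(U)/\cD$. Since $\mf g_V$ is unimodular, its top cohomology is the space of coinvariants. Hence $\cD/\mf g_V\cD\to\cD(U)/\mf g_V\cD(U)$ is bijective. The formal transpose of $X_V$ is $-X_V-\chi(X)$, so the map
$$\cD\Big/\sum_X\cD(X_V+\chi(X))\longrightarrow\cD(U)\Big/\sum_X\cD(U)(X_V+\chi(X))$$
is bijective as well. The vector fields $X_V$ span the tangent bundle of $U$, so evaluation on $h^{-1}$ identifies the target with $\CC[U]$. This proves (1).

A germ of a distribution supported on $D$ has finite order, so it is killed by a power of $h$. Thus (2) is the vanishing of $H^0$.
\end{proof}

Our results do not cover all reductive linear free divisors. However, the proof of Theorem \ref{main} uses quivers only through \eqref{scalar}. A positive answer to the following question would therefore give the comparison theorem for all of them.

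\begin{question}
Let $V$ be a representation of a connected reductive group $G$ such that $\dim\mf g_V=\dim V$ and the determinant of a basis of $\mf g_V$ is nonzero and reduced. Does \eqref{scalar} hold?
\end{question}

\end{document}
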